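\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\se}{\mathsf e}
\newcommand{\be}{\mathbf e_1}
\DeclareMathOperator{\dv}{div}

\title{Non-uniqueness for immiscible compressible two--phase flow\\ in porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that uniqueness fails for the system governing the flow of water and a compressible gas through a homogeneous porous medium. This is also the effective system given by periodic and stochastic homogenization. For an open set of Riemann data there is, besides the planar solution, a continuum of self-similar solutions in which viscous fingers grow out of an arbitrary point of the flat interface. These solutions are smooth for positive time, have locally finite energy, and avoid the degenerate saturations. There is no source term, capillary diffusion is present, and an ideal gas with quadratic relative permeabilities is covered. It follows that the homogenized initial-boundary value problem has a continuum of weak solutions.

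The proof combines estimates of the transient growth of transverse modes with degree theory and a local relative energy inequality.
\end{abstract}

{\bf AMS Subject Classification:} 35A02; 35B27; 35C06; 35K65; 76E17; 76S05; 76T10.

{\bf Keywords:} two--phase flow; non-uniqueness; viscous fingering; homogenization.

\section{Introduction}

The migration of gas through water-bearing rock matters for underground gas storage and for the safety assessment of geological waste repositories. It is modelled by the mass balances of the two fluids, the Darcy--Muskat law and a capillary pressure law. Since the fine structure of the rock is unknown, predictions are computed from an effective system with constant coefficients. This presupposes that the effective system determines the flow.

Weak solutions of compressible two-phase models were constructed in \cite{GS,KS}, and periodic homogenization was carried out in \cite{AAPP}. Amaziane, Pankratov and Piatnitski \cite{APP} treated stationary ergodic media. Their effective system is deterministic, but convergence is obtained along subsequences only, and they point out that the limit may depend on the realization of the medium. A uniqueness theorem for the effective problem would remove both reservations. For incompressible fluids, uniqueness is known under additional structure or regularity conditions, see \cite{Chen,CKLSZ}. For the compressible system the question has, as far as we know, remained open.

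We answer it in the negative. Suppose that two constant states meet along a flat interface and that the capillary pressure is small compared with the gas pressure. We prove that, if an explicit P\'eclet number $R$ exceeds an absolute constant, the Riemann problem has a continuum of solutions (Theorem~\ref{t:riemann}). For quadratic relative permeabilities and a gas less viscous than water, a jump of pressure at uniform saturation is enough. The solutions stay close to a constant state, so the degeneracy of the equations plays no part. We then show that the homogenized problem of \cite{APP}, with the boundary conditions and the notion of solution used there, has a continuum of solutions in dimensions two and three (Theorem~\ref{t:bounded} and Corollary~\ref{c:hom}). Gravity is neglected throughout, and the initial data are discontinuous.

Non-uniqueness for Darcy flows without capillarity is known from convex integration \cite{Sz}. It was recently found for cross-diffusion systems of mixed hyperbolic--parabolic type \cite{CJSY,EP}. Those constructions use the absence of full parabolicity. For parabolic equations, Jia and \v Sver\'ak \cite{JS} proposed to derive non-uniqueness from the spectral instability of a self-similar solution. This was achieved for the forced Navier--Stokes equations in \cite{ABC}; see also \cite{DS} for the Ginzburg--Landau equation.

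We also work with self-similar solutions, but we use no unstable eigenvalue. The Saffman--Taylor instability \cite{ST} amplifies each transverse mode of the planar front for a limited time, by a factor of about $R^R$. The quadratic interaction of the amplified modes creates longer waves, which are amplified in their turn. We show that this cycle sustains itself through all scales, starting from $t=0$. The combination of transient growth and nonlinear feedback is a known scenario for the transition to turbulence \cite{TTRD}, and a rigorous model example is given in \cite{Gal}. An inverse cascade also underlies the non-uniqueness result of \cite{CP}. The sign of our feedback term is that of the release of potential energy in miscible fingering, see \cite{MO}. We borrow logarithmic convexity from \cite{AN}, and the form of the degree argument from the theory of superlinear elliptic equations \cite{FLN}.

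Section~\ref{s:setup} contains the model and the assumptions. In Section~\ref{s:red} we find a non-trivial solution of a reduced scalar equation. In Section~\ref{s:main} we state and prove the non-uniqueness theorems.

\section{Problem setup}\label{s:setup}

Let $S$ be the water saturation and $p_w,p_g$ the pressures of water and gas. They depend on $t>0$ and $\mathbf x=(x_1,\dots,x_d)$, where $d=2$ or $3$. Water is incompressible and the gas has density $\varrho(p_g)$. The porosity $\Phi>0$ and the symmetric positive definite permeability $K$ are constant. The equations are
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\Phi\,\partial_tS-\dv\big(K\lambda_w(S)\nabla p_w\big)=0,\\
&\Phi\,\partial_t\Theta-\dv\big(K\lambda_g(S)\varrho(p_g)\nabla p_g\big)=0,\qquad \Theta=(1-S)\varrho(p_g),\\
&p_g-p_w=\kappa P_c(S).
\end{aligned}\right.
\end{equation}
Here $\lambda_w,\lambda_g$ are the mobilities and $\kappa>0$ measures the strength of capillarity. We prescribe Riemann data:
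\begin{equation}\label{ic}
(S,p_g)\big|_{t=0}=(S_\pm,p_\pm)\quad\text{for }\pm x_1>0 .
\end{equation}
The flow takes place in the whole space or in a bounded connected Lipschitz domain $\cQ$. In the second case $\partial\cQ$ is divided into a part $\Gamma_{\rm inj}$ of positive measure and its complement $\Gamma_{\rm imp}$. With $\vec\nu$ the outer normal,
\begin{equation}\label{bc}
p_w=p_g=0\ \text{ on }\Gamma_{\rm inj},\qquad
K\lambda_w\nabla p_w\cdot\vec\nu=K\lambda_g\nabla p_g\cdot\vec\nu=0\ \text{ on }\Gamma_{\rm imp}.
\end{equation}

\subsection{Main assumptions}

We use the notation
\[
\lambda=\lambda_w+\lambda_g,\quad f=\frac{\lambda_w}{\lambda},\quad
\alpha=\frac{\lambda_w\lambda_g}{\lambda}|P_c'|,\quad m=(1-S)f,\quad
c_g=\frac{\varrho'}{\varrho}.
\]
\begin{itemize}
\item[\bf(A.1)] $\varrho\in C^1(\R)$ is positive and nondecreasing, and $\varrho'$ has compact support.
\item[\bf(A.2)] $P_c\in C^1([0,1])$, $P_c'<0$ and $P_c(1)=0$.
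\item[\bf(A.3)] $\lambda_w,\lambda_g\in C([0,1])$, $\lambda_w(0)=\lambda_g(1)=0$, and both are positive elsewhere.
\item[\bf(A.4)] These four functions are $C^\infty$ near a state $(S_*,p_*)$, $0<S_*<1$, at which
\[
\varrho'(p_*)>0,\qquad f''(S_*)=0,\qquad f'(S_*)\lambda'(S_*)\ne0 .
\]
\end{itemize}
A star denotes the value at this state. We put $\beta_*=c_{g*}(1-S_*)/\lambda_*$ and, changing $\kappa$ if necessary, normalize $P_c$ so that $\alpha_*=1$.

Conditions (A.1)--(A.3) follow from the hypotheses of \cite{APP}. Condition (A.4) concerns the inflection point of the fractional flow curve. As an example, take
\begin{equation}\label{corey}
\lambda_w=S^2/\mathsf M,\qquad\lambda_g=(1-S)^2,\qquad\text{with viscosity ratio }\mathsf M>1 .
\end{equation}
Then $f'=2S(1-S)/(\mathsf M\lambda^2)$ has an interior maximum point $S_*$, at which $\frac{1-2S}{S(1-S)}=\frac{2\lambda'}{\lambda}$. Since $\lambda'<0$ on $[0,\frac12]$, we get $S_*>\frac12$ and $f'_*\lambda'_*<0$.

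\subsection{Global pressure and weak solutions}

Set
\[
G(S)=\kappa\int_1^SfP_c',\qquad \mathfrak b(S)=\kappa\int_1^S\sqrt{\lambda_w\lambda_g/\lambda}\;|P_c'|,\qquad \sP=p_g-G(S).
\]
In terms of the global pressure $\sP$,
\begin{equation}\label{flux}
\sqrt{\lambda_w}\nabla p_w=\sqrt{\lambda_w}\nabla\sP+\sqrt{1-f}\,\nabla\mathfrak b(S),\qquad
\sqrt{\lambda_g}\nabla p_g=\sqrt{\lambda_g}\nabla\sP-\sqrt f\,\nabla\mathfrak b(S).
\end{equation}

\begin{definition}\label{d:weak}
A triple $(S,p_w,p_g)$ is a weak solution of \eqref{sys}--\eqref{bc} on $(0,T)$ if $0\le S\le1$, $p_g-p_w=\kappa P_c(S)$, and the following hold. The functions $\sP$ and $\mathfrak b(S)$ belong to $L^2(0,T;H^1(\cQ))$ and vanish on $\Gamma_{\rm inj}$. The two balance laws, with fluxes given by \eqref{flux} and initial data \eqref{ic}, hold against all test functions in $C^1([0,T];H^1(\cQ))$ that vanish on $\Gamma_{\rm inj}$ and at $t=T$.
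\end{definition}

Such a triple is a solution in the sense of \cite[Definition 3.1]{APP}.

\section{Existence result and estimates for the reduced equation}\label{s:red}

Let $z=(x,y)\in\R^2$ be the similarity variable, $\be=(1,0)$, and
\[
D=z\cdot\nabla,\quad L=-\Delta-\tfrac12D,\quad \gamma(x)=e^{-x^2/4},\quad
v[w]=w\be+\nabla\partial_x(-\Delta)^{-1}w .
\]
The field $v[w]$ is divergence free. Its first component is $\sT w$, where $\sT$ has the symbol $k^2/(\xi^2+k^2)$ and $(\xi,k)$ is dual to $(x,y)$. We shall see that, as $\kappa\to0$, self-similar perturbations of the planar front obey
\begin{equation}\label{red}
\cL w+v[w]\cdot\nabla w=0,\qquad \cL=L-R\gamma\sT .
\end{equation}
In this section $R$ is large, $C$ denotes absolute constants, and $o(1)$ refers to $R\to\infty$.

\subsection{Function spaces}

Throughout the paper $q=4/3$, and
\[
\cW=\{w\in W^{2,q}(\R^2):\ Dw\in L^q(\R^2)\}
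\]
carries its natural norm. Test functions are dense in $\cW$. The operators $\sT$ and $v[\cdot]$ commute with $\nabla$ and $D$, so they are bounded on $\cW$.

We use the following result \cite{PRS}: for $1<r<\infty$ and a linear vector field $\vec b$, the operator $\Delta+\vec b\cdot\nabla$ with domain $\{w\in W^{2,r}:\vec b\cdot\nabla w\in L^r\}$ generates a $C_0$-semigroup on $L^r$. In our case
\begin{equation}\label{semi}
(e^{-\tau L}F)(z)=\big(e^{(e^\tau-1)\Delta}F\big)(e^{\tau/2}z),\qquad \|e^{-\tau L}\|_{L^q\to L^q}\le e^{-\tau/q}.
\end{equation}
Hence $L$ and $L+\frac12$ are isomorphisms from $\cW$ onto $L^q$. By duality they are injective on all of $L^q$ in the sense of distributions. We also use the elementary trace inequality
\begin{equation}\label{trace}
|g|_*:=\sup_x\|g(x,\cdot)\|_{L^q(\R)}\le C\|g\|_q^{1/4}\|\partial_xg\|_q^{3/4}.
\end{equation}

\begin{lemma}\label{l:comp}
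The space $\cW$ is compactly embedded in $C_0(\R^2)$, $L^4(\R^2)$ and $H^1(\R^2)$. The operator $\gamma\sT:\cW\to L^q$ is compact, and
\begin{equation}\label{apr}
\|w\|_{\cW}\le C\|\cL w\|_q+CR^2\|w\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|w\|_{\cW}=1$. The derivative of $r\mapsto r\int_{|z|=r}|w|^q$ is bounded in $L^1(0,\infty)$, so $\int_{|z|=r}|w|^q\le C/r$. Since $W^{2,q}\subset W^{1,4}\subset C^{1/2}$, it follows that $w\to0$ at infinity, uniformly in $w$. This gives compactness in $C_0$ and, by interpolation, in $L^2$ and $L^4$. For the gradient use $\|\nabla w\|_2^2\le\|w\|_4\|\Delta w\|_q$.

Put $u=\gamma\sT w$ and let $M_\rho$ be the average over $[y,y+\rho]$. We have $\partial_x\sT=(\partial_x\partial_y\Delta^{-1})\partial_y$ and $\|\partial_yM_\rho w\|_q\le2/\rho$, so \eqref{trace} gives $\|M_\rho u\|_q\le C\rho^{-3/4}$. Moreover $y\partial_yu=\gamma(D-x\partial_x)\sT w$ is bounded in $L^q$, whence $\|u-M_\rho u\|_{L^q(|y|>Y)}\le C\rho/Y$ for $Y\ge2\rho$. Taking $\rho=\sqrt Y$, and using H\"older's inequality for $|y|<Y$, we get
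\[
\|u\|_{L^q(|y|>Y)}\le CY^{-1/3},\qquad \|u\|_{L^q(|y|<Y)}\le CY^{1/4}\|w\|_2\qquad(Y\ge4).
\]
Compactness follows from the first bound and Rellich's theorem. For \eqref{apr}, insert both bounds in $1\le C\|\cL w\|_q+CR\|u\|_q$, with $Y$ a large multiple of $R^3$.
\end{proof}

Since $\|v\cdot\nabla w\|_q\le\|v\|_4\|\nabla w\|_2$, equation \eqref{red} is the fixed point equation of the compact map
\[
\mathcal N:\cW\to\cW,\qquad\mathcal N(w)=L^{-1}\big(R\gamma\sT w-v[w]\cdot\nabla w\big).
\]

\subsection{Concentration of strongly amplified perturbations}

Put
\[
\theta=(\log R)^{-3/4},\qquad \mathsf Q_R=\{|x|\le(\log R)^{-1/3},\ |y|\le R^{1/3}\}.
\]
The next lemma describes the functions on which $\cL$ is almost as small as it can be.

\begin{lemma}\label{l:conc}
The operator $\cL$ is injective on $\cW$. If $w\in\cW$, $\|w\|_2=1$ and $\|\cL w\|_q\le R^{-(1-\theta)R}$, then, uniformly in $w$,
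\[
\int w\,\sT w=1+o(1),\qquad\int_{\R^2\setminus\mathsf Q_R}w^2=o(1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. An evolution equation in the frequency $k$.}
Let $\sH=L^2(\R;\gamma^{-1}dx)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. The operator $B_0=\partial_x^2+\frac x2\partial_x=\gamma\partial_x\gamma^{-1}\partial_x$ is self-adjoint and nonpositive in $\sH$. For $k>0$ let $\sT_k=k^2(k^2-\partial_x^2)^{-1}$, the convolution with $\frac k2e^{-k|x|}$. Then
\[
0\le\langle\gamma\sT_kg,g\rangle=\int\bar g\,\sT_kg\,dx\le\min(1,2k)\|g\|^2 .
\]
Thus $B(k)=B_0+R\gamma\sT_k$ is self-adjoint and nondecreasing in $k$. The propagator $U$ of the equation $ku'=2B(k)u$ satisfies
\begin{equation}\label{prop}
\|U(k,t)\|\le\exp\int_t^k2R\min(1,2r)\frac{dr}r,\qquad 0<t\le k .
\end{equation}

Let $F=\cL w$, $\tilde w=w-L^{-1}F$ and $F_1=R\gamma\sT L^{-1}F$. Then $L\tilde w=R\gamma\sT\tilde w+F_1$, and the norm of $F_1$ in $L^2(\R_y;\sH)$ is at most $CR\|F\|_q$. Let $g(k)$ be the Fourier transform of $\tilde w$ in $y$. As $\tilde w$ is real, it suffices to consider $k>0$. Integrating \eqref{semi} in $\tau$ we get
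\[
ke^{k^2}g(k)=2\int_0^ke^{t^2}(k/t)^{2B_0}\big(R\gamma\sT_tg(t)+\hat F_1(t)\big)\,dt .
\]
So $ke^{k^2}g$ vanishes at $k=0$ and solves $u'=\frac2kBu+2e^{k^2}\hat F_1$. Therefore
\begin{equation}\label{duh}
g(k)=\frac2k\int_0^ke^{t^2-k^2}U(k,t)\hat F_1(t)\,dt .
\end{equation}
In particular $F=0$ implies $w=0$.

\emph{Step 2. Negligible parts.}
Let $w$ be as in the second assertion, and call a quantity negligible if it is $O(e^{-R})$. Put $k_0=R^{1/8}$ and $k_1=R^{1/4}$. Write $g=g_0+g_1$, where $g_0$ is the contribution of $t\le k_0$ to \eqref{duh}. For $k_0\le t\le k$,
\[
e^{t^2-k^2}\|U(k,t)\|\le\exp\int_t^k2(R-r^2)\frac{dr}r\le(\sqrt R/k_0)^{2R}=R^{3R/4}.
\]
By Hardy's inequality $g_1$ is negligible in $L^2(dk;\sH)$. For $t\le k_0$ the same kernel is at most $e^{CR}\max(1,k)^{2R}e^{-k^2}$. Hence $(1+k)g_0$ is negligible in $L^2(dk;\sH)$ on $\{k\le k_1\}$ and on $\{k\ge R^{2/3}\}$.

Let $\chi(k)$ be a smooth cut-off, equal to $0$ for $k\le k_1/2$ and to $1$ for $k\ge k_1$, with $|\chi'|\le1$. Let $w_0$ be the real function whose transform for $k>0$ is $g_2=\chi g_0$. Then $\|w-w_0\|_2$ is negligible, so it is enough to prove the assertion for $w_0$.

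\emph{Step 3. Logarithmic convexity.}
For $k>k_0$ the function $u=ke^{k^2}g_0$ solves $ku'=2Bu$. The quotient $N=\langle Bu,u\rangle/\|u\|^2$ is nondecreasing, because
\[
N'\|u\|^2=\langle B'u,u\rangle+\tfrac4k\|Bu-Nu\|^2\ge0 .
\]
Consequently $\log\|u(k)\|-\log\|u(k_0)\|\le2N(k)\log(k/k_0)$. By \eqref{prop} and \eqref{duh},
\[
\log\|u(k_0)\|\le2R\log k_0-(1-\theta)R\log R+CR .
\]
Suppose that $k\ge k_1/2$ and $\|g_0(k)\|\ge e^{-R}/k$. Then $\log\|u(k)\|\ge k^2-R\ge2R\log k-R\log R$, and so
\[
2N(k)\log(k/k_0)\ge2R\log(k/k_0)-\theta R\log R-CR .
\]
This gives $N(k)\ge(1-5\theta)R$. The remaining $k\ge k_1/2$ contribute negligibly to $g_2$. As $B_0\le0$, integration in $k$ yields
\[
\int w_0\sT w_0\ge(1-5\theta)\int\gamma^{-1}w_0^2-O(e^{-R}).
\]
Since $\sT\le1$ and $\gamma^{-1}\ge1+x^2/4$, we conclude that
\begin{equation}\label{xloc}
\int w_0\sT w_0=1+O(\theta),\qquad\int x^2w_0^2\le C\theta,\qquad\int\|g_2\|^2dk\le C .
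\end{equation}

\emph{Step 4. Localization in $y$.}
Put $H=B-k^2-\frac12$. Then $2Hg_2=k(g_2'-\chi'g_0)$ and $H'\ge-2k$, so
\[
\frac d{dk}\langle Hg_2,g_2\rangle\ge\frac k2\|g_2'\|^2-2k\|g_2\|^2-\frac k2\|\chi'g_0\|^2 .
\]
The form $\langle Hg_2,g_2\rangle$ vanishes at $k_1/2$ and is nonpositive for $k^2\ge R$. Integrating and using Step~2, we find $\int k\|g_2'\|^2dk\le CR^{2/3}$. Hence $\int y^2w_0^2\le CR^{2/3-1/4}$. By this bound and \eqref{xloc}, the integral of $w_0^2$ outside $\mathsf Q_R$ is at most $C(\log R)^{-1/12}+CR^{-1/4}$.
\end{proof}

\subsection{An approximate solution of the adjoint equation}

\begin{lemma}\label{l:test}
There is $\phi\in C^1(\R^2)\cap L^2\cap L^\infty$ such that $|\partial_x\phi|\le1$, $\|\partial_y\phi\|_\infty=o(1)$, $\partial_x\phi=1+o(1)$ uniformly on $\mathsf Q_R$, and
\begin{equation}\label{quasi}
\Big|\int\phi\,\cL w\Big|\le R^{-(1-\theta/4)R}\|w\|_2\qquad\text{for all }w\in\cW .
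\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.}
We look for $\phi$ odd in $x$, and it is convenient to represent it by a radial function of three variables. In this proof $\xi\in\R^3$ and $\zeta=(\xi,k)\in\R^4$. For $\eta(\zeta)$ radial in $\xi$ and even in $k$, put
\[
\mathcal F\eta(x,y)=\int_{\R^4}\eta\,\frac{\sin(|\xi|x)}{|\xi|}\cos(ky)\,d\zeta
=x\int_{\R^4}\eta\,e^{i(\xi_1x+ky)}d\zeta .
\]
Up to a constant this is the sine--cosine transform of $|\xi|\eta$, so $\|\mathcal F\eta\|_2=C\|\eta\|_{L^2(\R^4)}$. Let $\Gamma_\ell$ be the centred Gaussian density on $\R^3$ with covariance $\ell I$, and let $*$ be convolution in $\xi$. The second formula shows that $\gamma\mathcal F\eta=\mathcal F(\Gamma_{1/2}*\eta)$. The formal adjoint of $\cL$ is $\cL^*=-\Delta+\frac12D+1-R\sT\gamma$, and the equation $\cL^*\mathcal F\eta=\mathcal Fh$ becomes
\begin{equation}\label{adj}
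|\zeta|^2\eta-\tfrac12\zeta\cdot\nabla\eta-\tfrac12\eta=F_\eta,\qquad
F_\eta=R\frac{k^2}{|\zeta|^2}\,\Gamma_{1/2}*\eta+h .
\end{equation}
We solve it in the integrated form
\begin{equation}\label{adjint}
\eta(\zeta)=2\int_1^\infty e^{-(s^2-1)|\zeta|^2}F_\eta(s\zeta)\,ds .
\end{equation}
Let $\bar k=\sqrt R/10$ and let $h$ be the indicator function of $\{|\xi|\le1,\ \bar k/2\le|k|\le\bar k\}$. The terms $\eta_j$ of the Neumann series for \eqref{adjint} are nonnegative and supported in $|k|\le\bar k$. They are nonincreasing in $|\xi|$, since this property is preserved by convolution with $\Gamma_{1/2}$ and by multiplication by $k^2/|\zeta|^2$. As $\Gamma_{1/2}*|\xi|^{-2}$ is bounded, the functions $A_j(k)=k^{-2}\int\eta_j\,d\xi$ satisfy
\[
A_0\le C,\qquad A_{j+1}(k)\le CR\int_k^{\bar k}tA_j(t)\,dt\qquad(0<k<\bar k).
\]
So $\sum A_j$ converges uniformly, $\eta=\sum\eta_j$ is integrable, and $F_\eta$ is bounded. By \eqref{adjint}, $|\zeta|\eta$ is bounded, whence $\eta\in L^2$. We set
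\[
Z=\int\eta\,d\zeta,\qquad d\nu=Z^{-1}\eta\,d\zeta,\qquad\phi=Z^{-1}\mathcal F\eta .
\]
Then $\phi\in L^2$, and $\cL^*\phi=Z^{-1}\mathcal Fh$ in the sense of distributions.

\emph{Step 2. Growth towards low frequencies.}
Let $\ell\ge1$, $k>0$ and $I_\ell(k)=\int\Gamma_\ell\,\eta\,d\xi$. Chebyshev's inequality for monotone functions of $|\xi|$ gives $\int|\xi|^2\Gamma_\ell\eta\,d\xi\le3\ell I_\ell$. Together with Jensen's inequality it also gives
\[
\int\Gamma_\ell\frac{k^2}{|\zeta|^2}\,\Gamma_{1/2}*\eta\,d\xi\ge\frac{k^2}{k^2+3\ell}\int\Gamma_{\ell+1/2}\,\eta\,d\xi
\ge\frac{k^2}{k^2+3\ell}\Big(1-\frac3{4\ell}\Big)I_\ell .
\]
Integration by parts shows that $\int\Gamma_\ell\,\xi\cdot\nabla_\xi\eta\,d\xi\ge-3I_\ell$. Thus \eqref{adj} implies
\begin{equation}\label{growth}
-\frac k2I_\ell'\ge\mu_\ell I_\ell+\int\Gamma_\ell h\,d\xi,\qquad
\mu_\ell(k)=R\Big(1-\frac3{4\ell}\Big)\frac{k^2}{k^2+3\ell}-k^2-4\ell .
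\end{equation}
Take first $\ell=\log R$. On $[\ell,\bar k]$ we have $\mu_\ell\ge R(1-5/\ell)-k^2\ge0$. Hence $I_\ell(\bar k/2)\ge\ell^{-3/2}/C$. Integrating \eqref{growth} from $\bar k/2$ down to $k\in[\ell,2\ell]$, we obtain
\begin{equation}\label{Z}
Z\ge\int_\ell^{2\ell}I_\ell\,dk\ge R^Re^{-CR\log\log R}.
\end{equation}
Take next $\ell=1$ and $k_*=(300\log R/R)^{1/2}$. On $[k_*/4,\bar k]$ we have $\mu_1\ge R\min(1,k^2)/20$. So $I_1$ is nonincreasing there, and
\begin{equation}\label{I1}
I_1(k)\le R^{-10}I_1(k_*/2)\le4R^{-10}Z/k_*\qquad\text{for }k\ge k_* .
\end{equation}

\emph{Step 3. Moments of $\nu$.}
The substitution $s\zeta\mapsto\zeta$ in \eqref{adjint} shows that $\int|\zeta|^4\eta\le\int|\zeta|^2F_\eta$ and $\int\frac{|k|}{|\xi|}\eta\le\int\frac{|k|}{|\xi|}F_\eta$. Note that $k^2/|\zeta|^2\le(|k|/|\xi|)^{3/2}$ and that $\Gamma_{1/2}*|\xi|^{-5/2}$ is bounded. Using \eqref{Z} for the terms containing $h$, we get
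\begin{equation}\label{mom}
\int|\zeta|^4d\nu\le R\int k^2d\nu+o(1),\qquad
\int\frac{|k|}{|\xi|}\,d\nu\le CR\int|k|^{5/2}d\nu+o(1).
\end{equation}
Since $k^2\le R$ on the support of $\nu$, the first inequality gives $\nu(|\xi|>R^2)\le CR^{-6}$. By monotonicity $\int_{|\xi|\le R^2}\eta\,d\xi\le CR^6I_1$. Hence \eqref{I1} yields $\nu(|k|>k_*)\le CR^{-3}$. Returning to \eqref{mom}, we find
\[
\int k^2d\nu\le\frac{C\log R}R,\qquad\int|\xi|^2d\nu\le C\sqrt{\log R},\qquad\int\frac{|k|}{|\xi|}\,d\nu=o(1).
\]
The last integral bounds $|\partial_y\phi|$. Further, $\partial_x\phi=\int\cos(|\xi|x)\cos(ky)\,d\nu$, so $|\partial_x\phi|\le1$ and
\[
1-\partial_x\phi\le Cx^2\sqrt{\log R}+Cy^2R^{-1}\log R=o(1)\quad\text{on }\mathsf Q_R .
\]
Being Lipschitz and square integrable, $\phi$ is bounded and lies in $L^4$. By density, $\int\phi\,\cL w=Z^{-1}\int w\,\mathcal Fh$ for all $w\in\cW$. Now \eqref{quasi} follows from \eqref{Z}, because $\log\log R=o(\theta\log R)$.
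\end{proof}

\subsection{Existence of a non-trivial solution}

\begin{theorem}\label{t:red}
There is an absolute constant $R_0>0$ with the following property. For each $R>R_0$ there is an annulus $\mathcal A=\{0<\delta'<\|w\|_{\cW}<\delta\}$ such that $\mathcal N$ has no fixed point on $\partial\mathcal A$ and the Leray--Schauder degree $\deg(I-\mathcal N,\mathcal A,0)$ equals $\pm1$.
\end{theorem}

\begin{proof}
Put $\delta=R^{-(1-\theta/2)R}$ and $\mu=R^{-(1-\theta/4)R}$. Let $\chi\ge0$ be a smooth function of integral one supported in $\mathsf Q_R$, such that $h_0=-\partial_x\chi$ satisfies $\|h_0\|_q\le R$. Then $\int h_0\phi\ge\frac12$. Consider a solution of
\begin{equation}\label{homot}
\cL w+v[w]\cdot\nabla w=\tau h_0,\qquad\tau\ge0,\quad\|w\|_{\cW}\le\delta .
\end{equation}
Multiplying by $\phi$ and integrating by parts, we get
\begin{equation}\label{kap}
\frac\tau2+\int w\,v[w]\cdot\nabla\phi\le\mu\|w\|_2 .
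\end{equation}
Hence $\tau\le C\delta^2$ and $\|\cL w\|_q\le CR\delta^2$.

Suppose that $\|w\|_{\cW}=\delta$. Then \eqref{apr} gives $\delta\le CR^2\|w\|_2$, so $\|\cL w\|_q\le CR^3\delta\|w\|_2$, and Lemma~\ref{l:conc} applies to $w/\|w\|_2$. Together with Lemma~\ref{l:test} it yields
\[
\int w\,v[w]\cdot\nabla\phi=\int w\,\sT w+o(1)\|w\|_2^2\ge\tfrac12\|w\|_2^2 .
\]
By \eqref{kap}, $\|w\|_2\le2\mu$. Thus $\delta\le CR^2\mu$, which is false for large $R$.

So \eqref{homot} has no solution on the sphere of radius $\delta$, and none in the ball when $\tau$ is large. The degree of $I-\mathcal N$ on this ball is therefore zero. Since $\cL$ is injective, $w=0$ is an isolated fixed point of index $\pm1$. Removing a small ball around it proves the theorem.
\end{proof}

\section{Non-uniqueness result}\label{s:main}

\subsection{Non-uniqueness theorems}

We consider Riemann data of the form
\begin{equation}\label{data}
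S_\pm=S_*+\kappa^{1/4}\mathsf s_\pm,\qquad p_\pm=p_*+\kappa^{1/4}\mathsf p_\pm .
\end{equation}
With $[\mathsf s]=\mathsf s_+-\mathsf s_-$ and $[\mathsf p]=\mathsf p_+-\mathsf p_-$, their P\'eclet number is
\begin{equation}\label{Pe}
R=\frac{f'_*\lambda'_*\sqrt{\beta_*}}{4\pi}\,\big([\mathsf s]-m_*c_{g*}[\mathsf p]\big)[\mathsf p].
\end{equation}
When $f'_*>0$, positivity of $R$ means that the more mobile mixture displaces the less mobile one.

\begin{theorem}\label{t:riemann}
Assume {\rm(A.1)--(A.4)}, and let $\Phi=1$, $K=I$. Let $(\mathsf s_\pm,\mathsf p_\pm)$ range over a compact subset of $\{R>R_0\}\subset\R^4$. Then, for all sufficiently small $\kappa>0$, problem \eqref{sys}, \eqref{ic}, \eqref{data} in $\R^2\times(0,\infty)$ has a planar solution $(S,p_g)=\bar U(x_1/\sqrt t)$ and, for every $y_0\in\R$, a further solution
\begin{equation}\label{finger}
(S,p_g)=\bar U\Big(\frac{x_1}{\sqrt t}\Big)+W\Big(\frac{x_1}{\sqrt t},\frac{x_2-y_0}{\sqrt t}\Big),\qquad W\not\equiv0 .
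\end{equation}
The profiles are smooth, $\bar U(\pm\infty)=(S_\pm,p_\pm)$, $\bar U'\in L^1\cap L^\infty(\R)$, and $W\in H^1\cap C_0(\R^2)$. All these solutions stay within $C\kappa^{1/4}$ of $(S_*,p_*)$ and satisfy
\begin{equation}\label{typeI}
\sqrt t\,|\nabla(S,p_g)|+t\,|\partial_t(S,p_g)|\le C_\kappa .
\end{equation}
\end{theorem}

In particular these solutions belong to $L^2(0,T;H^1_{\rm loc})$, and they attain the data locally uniformly off the line $x_1=0$.

\begin{remark}
For the mobilities \eqref{corey} one may take $\mathsf s_+=\mathsf s_-$ and $|[\mathsf p]|$ large, so a pressure jump alone suffices. For an ideal gas, $(S,p_w/\kappa,p_g/\kappa)(\mathbf x,t/\kappa)$ solves \eqref{sys} with $\kappa=1$. In that case the theorem applies to a fixed capillary pressure curve, at sufficiently high gas pressure.
\end{remark}

\begin{theorem}\label{t:bounded}
Assume {\rm(A.1)--(A.4)}, and let $\kappa$ and the data be as in Theorem~\ref{t:riemann}. Let $d\in\{2,3\}$, and let $\cQ$ meet $\{x_1=0\}$. Then, for all $\Phi$, $K$ and $T>0$, problem \eqref{sys}--\eqref{bc} has a continuum of weak solutions.
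\end{theorem}

\begin{corollary}\label{c:hom}
Consider the setting of \cite{APP}, without gravity, with constitutive laws, domain and data as in Theorem~\ref{t:bounded}. For every stationary ergodic medium admitted there with symmetric permeability, the homogenized problem has a continuum of solutions. Moreover, neither the passage to a subsequence nor the dependence of the limit on the realization can be removed from the homogenization theorem of \cite{APP}.
\end{corollary}

\begin{proof}
The homogenized problem is \eqref{sys}--\eqref{bc} with $\Phi=\Phi^{\rm hom}$ and $K=K^{\rm hom}$. For the last statement take a constant medium, and choose different solutions for different values of the scale parameter, or for different realizations.
\end{proof}

The last example uses non-uniqueness of the microscopic problem. We do not determine which solution a given heterogeneous medium selects from regularized data.

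\subsection{Rescaled system and the planar solution}

Let $\Phi=1$, $K=I$ and $p=p_g$. From now on constants may depend on the constitutive laws and on $(\mathsf s_\pm,\mathsf p_\pm)$. In terms of the total flux $\vec q=-\lambda\nabla p+\kappa\lambda_wP_c'\nabla S$, system \eqref{sys} reads
\[
\partial_tS+\dv(f\vec q)=\kappa\dv(\alpha\nabla S),\qquad
c_g(1-S)\partial_tp+\dv\vec q=c_g\lambda_g|\nabla p|^2 .
\]
Near $(S_*,p_*)$ we replace $S$ by the saturation $\Sigma$ reduced to the pressure $p_*$, defined by
\[
\int_\Sigma^S\frac{dr}{m(r)}=\log\frac{\varrho(p)}{\varrho(p_*)},\qquad\text{so that}\quad dS=\frac{m(S)}{m(\Sigma)}\,d\Sigma+m(S)c_g\,dp .
\]
When $\dv\vec q$ is eliminated from the first equation, the terms with $\partial_tp$ cancel. We obtain the equivalent system
\[
\begin{aligned}
\partial_t\Sigma&=\kappa A_0\Delta\Sigma+b\nabla p\cdot\nabla\Sigma+\kappa A_1\Delta p+A_2|\nabla p|^2+\kappa A_3|\nabla\Sigma|^2,\\
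\beta\,\partial_tp&=\Delta p+n\nabla\Sigma\cdot\nabla p+\kappa A_4\Delta\Sigma+A_5|\nabla p|^2+\kappa A_6|\nabla\Sigma|^2 .
\end{aligned}
\]
All coefficients are smooth functions of $(\Sigma,p,\kappa)$. For $p=p_*$ and $\kappa=0$ we have $A_0=\alpha$, $b=\lambda f'$, $n=\lambda'/\lambda$ and $\beta=c_g(1-\Sigma)/\lambda$. Since $f''_*=0$, at $(S_*,p_*,0)$
\begin{equation}\label{infl}
A_0=1,\qquad\partial_\Sigma b=b_*n_*=f'_*\lambda'_* .
\end{equation}
Put $a=\kappa^{1/4}$ and look for solutions of the form
\[
\Sigma=S_*+a\sigma(z),\qquad p=p_*+a^4\Pi(z),\qquad z=(x,y)=\frac{\mathbf x}{\sqrt{\kappa t}}-z_0\be .
\]
The equations become
\begin{align}
A_0\Delta\sigma+\big(\tfrac12(z+z_0\be)+b\nabla\Pi\big)\cdot\nabla\sigma+aA_3|\nabla\sigma|^2+a^3\big(A_1\Delta\Pi+A_2|\nabla\Pi|^2\big)&=0,\label{I}\\
\Delta\Pi+\big(\tfrac12a^4\beta(z+z_0\be)+an\nabla\sigma\big)\cdot\nabla\Pi+aA_4\Delta\sigma+a^2A_6|\nabla\sigma|^2+a^4A_5|\nabla\Pi|^2&=0.\label{II}
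\end{align}
For a solution $(\bar\sigma,\bar\Pi)$ depending on $x$ only, we write
\[
s=\bar\sigma',\qquad E=a\bar\Pi',\qquad V=\tfrac12z_0+b\bar\Pi' .
\]
We choose $z_0$ so that $V(0)=0$, and prescribe $(\bar\sigma,s,a^3\bar\Pi,E)(0)=\mathbf c=(c_1,c_2,c_3,c_4)$.

\begin{lemma}\label{l:base}
Let $\mathbf c$ range over a bounded set. For small $a$ the solution exists on $\R$, and
\begin{equation}\label{base}
\begin{gathered}
|\bar\sigma|+a^3|\bar\Pi|+(1+|x|)|s|+|s'|+e^{a^2|x|}|E|+|xE'|\le C,\\
|E'|+|V'|\le Ca,\qquad|z_0|+|V|\le C/a .
\end{gathered}
\end{equation}
As $a\to0$, uniformly in $\mathbf c$, we have $s\to c_2\gamma$ in $L^1\cap L^q(\R)$, $E\to c_4$ locally uniformly, and
\begin{equation}\label{ends}
\bar\sigma(\pm\infty)\to c_1\pm\sqrt\pi\,c_2,\qquad a^3\bar\Pi(\pm\infty)\to c_3\pm\sqrt{\pi/\beta_*}\,c_4 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we consider $x\ge0$. The equations are
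\begin{equation}\label{ode}
\begin{aligned}
A_0s'+a^2A_1E'&=-(\tfrac x2+V)s-aA_3s^2-aA_2E^2,\\
E'+a^2A_4s'&=-\tfrac12a^4\beta(x+z_0)E-ansE-a^3(A_6s^2+A_5E^2).
\end{aligned}
\end{equation}
Let $M_0=1+|\mathbf c|e^{2/\beta_*}$. Consider the maximal interval on which
\[
|a\bar\sigma|+|a^4\bar\Pi|<\sqrt a,\qquad|V|<a+\tfrac x{10},\qquad|s|<M_0,\qquad|E|<M_0e^{-a^2x}.
\]
Eliminating $E'$, we get $|s|'\le(Ca-\frac x3)|s|+C(a+a^6x)e^{-a^2x}$. Variation of constants gives
\begin{equation}\label{sbound}
|s|\le|c_2|+Ca,\qquad|s|\le Ce^{-x}+C\Big(\frac a{1+x}+a^6\Big)e^{-a^2x}.
\end{equation}
The same elimination shows that $|s'|\le C(1+x)|s|+C(a+a^6x)e^{-a^2x}\le C$. The second equation in \eqref{ode} now yields
\begin{equation}\label{Eeq}
E'=-\tfrac12\big(\beta_*+O(\sqrt a)\big)a^4xE+O\Big(\frac a{(1+x)^2}+a^3+a^8x\Big)e^{-a^2x}.
\end{equation}
The growth rate of $e^{a^2x}|E|$ due to the first term is at most $a^2-\beta_*a^4x/3$. Hence $e^{a^2x}|E|\le|c_4|e^{3/(2\beta_*)}+Ca$. Integrating $s$ and $E$, we get $|\bar\sigma|+a^3|\bar\Pi|\le C$. Next, by \eqref{ode} and \eqref{infl},
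\[
aV'=(bE)'=a(\partial_\Sigma b-bn)sE+O(a^2)=O(a^2).
\]
All four defining inequalities have been improved, so the interval is $[0,\infty)$. The remaining bounds in \eqref{base} follow from \eqref{sbound} and \eqref{Eeq}.

On bounded intervals $s'=-\frac x2s+O(a)$. With \eqref{sbound} this gives the convergence of $s$. By \eqref{Eeq}, $E(r/a^2)\to c_4e^{-\beta_*r^2/4}$, with the majorant $M_0e^{-r}$. Integration gives \eqref{ends}.
\end{proof}

\subsection{Proof of the theorem for the Riemann problem}

\begin{proof}[Proof of Theorem~\ref{t:riemann}]
It suffices to treat a sequence $a\to0$ along which $(\mathsf s_\pm,\mathsf p_\pm)$ converges. Let $R>R_0$ be the value of \eqref{Pe} at the limit.

\emph{Step 1. The planar solution.}
The data require $\bar\sigma(\pm\infty)=\mathsf s_\pm-m_*c_{g*}\mathsf p_\pm+O(a)$ and $a^3\bar\Pi(\pm\infty)=\mathsf p_\pm$. These end states depend continuously on $\mathbf c$, and by \eqref{ends} they converge locally uniformly to an invertible linear function of $\mathbf c$. Brouwer's theorem provides a convergent sequence of vectors $\mathbf c$ for which the data are matched exactly. From now on $\mathbf c$ denotes its limit. By \eqref{Pe} and \eqref{ends},
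\begin{equation}\label{Rc}
b_*n_*c_2c_4=R .
\end{equation}

\emph{Step 2. Removal of the drift.}
The drift $V$ is large far from the front, but it varies slowly. Let $V_1=\chi V$, where $\chi$ is smooth, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. Then $|V-V_1|\le Ca$. Define
\[
X(x)=x\exp\int_0^x\Big(\frac1{r+2V_1(r)}-\frac1r\Big)dr,\qquad J=\frac{dX}{dx}=\frac X{x+2V_1},
\]
so that $(x+2V_1)\partial_x=X\partial_X$. Put $\ell_a=a\log(1/a)$. Since $|V_1|\le C\min(a|x|,1/a)$ and $J'=-2JV_1'/(x+2V_1)$,
\[
|J-1|\le C\ell_a,\qquad|J'|\le Ca/(1+|x|).
\]
In Steps 3--5 all norms and operators refer to the variables $(X,y)$, unless marked by the subscript $z$. The conclusions of Lemma~\ref{l:base} remain valid in these variables.

\emph{Step 3. Equations for the perturbation.}
Write $\sigma=\bar\sigma+w$ and $\Pi=\bar\Pi+\varpi$, with $w,\varpi\in\cW$. We measure $\varpi$ in the norm
\[
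\|\varpi\|_a=\|\nabla^2\varpi\|_q+a^4\|D\varpi\|_q+a^{3/2}\|\nabla\varpi\|_q+a^{7/2}\|\varpi\|_q+|\nabla\varpi|_* .
\]
Let $\epsilon^2=\beta_*a^4$ and $L_\epsilon=-\Delta-\frac{\epsilon^2}2D$. Subtracting the equations for $(\bar\sigma,\bar\Pi)$ from \eqref{I} and \eqref{II}, we write the result as
\begin{align}
Lw&=b_*\big(n_*Ew\,\be+\nabla\varpi\big)\cdot(s\be+\nabla w)+\mathcal E_1(w,\varpi),\label{pw}\\
L_\epsilon\varpi&=n_*\partial_X(Ew)+\mathcal E_2(w,\varpi).\label{pp}
\end{align}
Here $\mathcal E_i(0,0)=0$. We claim that, on any set $\|w\|_{\cW}+\|\varpi\|_a\le C$, the maps $\mathcal E_1$ and $\mathcal E_2$ with values in $L^q$ have Lipschitz constants $O(\sqrt a)$ and $O(\ell_a)$, respectively. We estimate the size of each term. Every term is a product of derivatives of the unknowns and a smooth function of $(aw,a^4\varpi)$, so the same inequalities apply to differences, one factor at a time.

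By \eqref{trace} and the Gagliardo--Nirenberg inequalities,
\[
\|\nabla\varpi\|_4\le C,\qquad\|\varpi\|_\infty+\|\nabla\varpi\|_2\le Ca^{-1},\qquad\|\varpi\|_4+|\varpi|_*\le Ca^{-2}.
\]
Let $\delta(\cdot)$ denote the difference between the values at $(\sigma,\Pi)$ and at $(\bar\sigma,\bar\Pi)$. Any coefficient $A$ satisfies $|\delta A|\le C(a|w|+a^4|\varpi|)$, and hence
\[
\|A-A_*\|_\infty+|\delta A|_*\le Ca,\qquad\|\delta A\|_q\le C\sqrt a .
\]
We also use
\begin{equation}\label{prod}
\|\vec u\cdot(s\be+\nabla w)\|_q\le|\vec u|_*\|s\|_{L^q(\R)}+\|\vec u\|_4\|\nabla w\|_2 .
\end{equation}
The following estimates hold in $L^q$.
\begin{itemize}
\item The differences $\delta(A\Delta_z\sigma)$, $\delta(A|\nabla_z\sigma|^2)$ and $\delta(A\Delta_z\Pi)$ are $O(1)$, and $\delta(A|\nabla_z\Pi|^2)=O(a^{-5/2})$. So the terms with $A_1,\dots,A_6$ contribute $O(\sqrt a)$ to $\mathcal E_1$ and $O(a)$ to $\mathcal E_2$.
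\item We have $\Delta_z-\Delta=(J^2-1)\partial_X^2+J'\partial_X$ and $\|J'\|_{L^q(\R)}\le Ca$. Hence $\Delta_z\varpi=\Delta\varpi+O(\ell_a)$ and $\delta(A_0\Delta_z\sigma)=\Delta w+O(\sqrt a)$.
\item We have $(z+z_0\be)\cdot\nabla_z=D+O(1/a)\partial_X$ and $a^3|(x+z_0)E|\le Ca$. Hence the term with $\beta$ in \eqref{II} contributes $\frac{\epsilon^2}2D\varpi+O(a)$.
\item By \eqref{prod} and $|E'|\le Ca$, the term with $n$ contributes
\[
nE\,\partial_xw+sE\,\delta n+an\nabla_z\varpi\cdot\nabla_z\sigma=n_*\partial_X(Ew)+O(\ell_a).
\]
\item The transport term in \eqref{I} contributes $\frac12Dw+(V-V_1)\partial_xw+\vec u\cdot\nabla_z\sigma$, where $\vec u=a^{-1}E\,\delta b\,\be+b\nabla_z\varpi$. By \eqref{infl}, $a^{-1}\delta b=b_*n_*w+O(a|w|+a^3|\varpi|)$. So $\vec u$ differs from $b_*(n_*Ew\be+\nabla\varpi)$ by $O(\ell_a)$ in both $\|\cdot\|_4$ and $|\cdot|_*$, and \eqref{prod} applies.
\end{itemize}
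This proves the claim.

\emph{Step 4. Elimination of the pressure.}
Rescaling the estimates for $L$ and $L+\frac12$ gives, for $j=0,1$,
\begin{equation}\label{res}
\|\nabla^2\psi\|_q+\epsilon\|\nabla\psi\|_q+\epsilon^2\big(\|\psi\|_q+\|D\psi\|_q\big)\le C\big\|\big(L_\epsilon+\tfrac j2\epsilon^2\big)\psi\big\|_q .
\end{equation}
With \eqref{trace} this implies $\|L_\epsilon^{-1}F\|_a\le Ca^{-1/2}\|F\|_q$.

The main term of \eqref{pp} does not suffer this loss. Put $g=n_*Ew$. By \eqref{base}, $g$, $\nabla g$ and $Dg$ are bounded in $L^q$ by $C\|w\|_{\cW}$. Let $\psi=(L_\epsilon+\frac{\epsilon^2}2)^{-1}g$ and $\varpi_0=\partial_X\psi$. Differentiation gives
\[
L_\epsilon\varpi_0=\partial_Xg,\qquad\big(L_\epsilon+\tfrac{\epsilon^2}2\big)D\psi=Dg-2\Delta\psi .
\]
Applying \eqref{res} to $\psi$ and to $\varpi_0$, we get $\|\varpi_0\|_a\le C\|w\|_{\cW}$. Next, $-\Delta\psi=g+r$ with $r=\frac{\epsilon^2}2(D\psi-\psi)$. Applying \eqref{res} to $D\psi$, we get $\|r\|_q+\epsilon^{-1}\|\nabla r\|_q\le C\|w\|_{\cW}$. By the Sobolev inequality and \eqref{trace},
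\begin{equation}\label{vel}
g\be+\nabla\varpi_0-v[g]=\nabla\partial_X(-\Delta)^{-1}r=o(1)\|w\|_{\cW}\quad\text{in }\|\cdot\|_4\text{ and }|\cdot|_* .
\end{equation}
For $w$ in a fixed ball, the contraction principle solves \eqref{pp} in the form $\varpi=\varpi_0+L_\epsilon^{-1}\mathcal E_2(w,\varpi)$. The map $w\mapsto\varpi-\varpi_0$ vanishes at $0$ and has Lipschitz constant $O(a^{-1/2}\ell_a)=o(1)$ for the norm $\|\cdot\|_a$.

\emph{Step 5. Reduction to Theorem~\ref{t:red}.}
By \eqref{prod} and \eqref{vel}, the right-hand side of \eqref{pw} equals
\[
b_*n_*\big(s\,\sT(Ew)+v[Ew]\cdot\nabla w\big),
\]
up to a map that vanishes at $0$ and has Lipschitz constant $o(1)$. With an error of the same kind we may replace $s$ by $c_2\gamma$, because $|\sT(Ew)|_*\le C\|w\|_{\cW}$. We may then replace $E$ by $c_4$. Indeed, $E-c_4$ is bounded and tends to zero locally uniformly, so $\|(E-c_4)w\|_4=o(1)\|w\|_{\cW}$ by Lemma~\ref{l:comp}. Also, $(1+|X|)^{-1/2}$ is a Muckenhoupt $A_q$ weight, so
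\[
\|\gamma\sT((E-c_4)w)\|_q^q\le C\int(1+|X|)^{-1/2}|E-c_4|^q|w|^q=o(1)\|w\|_q^q .
\]
By \eqref{Rc}, the function $\hat w=-b_*n_*c_4w$ must therefore solve
\[
\hat w=\mathcal N(\hat w)+\mathcal R_a(\hat w),
\]
where $\mathcal R_a(0)=0$ and $\mathcal R_a$ has Lipschitz constant $o(1)$ on the ball $\|\hat w\|_{\cW}\le2\delta$. Here $\delta$ and $\mathcal A$ are those of Theorem~\ref{t:red}. The inverse $H_a=(I-\mathcal R_a)^{-1}$ is continuous on $\overline{\mathcal A}$, does not vanish there, and tends uniformly to the identity. So the compact maps $\mathcal N\circ H_a$ tend uniformly to $\mathcal N$ on $\overline{\mathcal A}$. By Theorem~\ref{t:red} they have a fixed point in $\mathcal A$ for small $a$. Its image under $H_a$ gives a solution of \eqref{pw}--\eqref{pp} with $w\ne0$.

\emph{Step 6. Return to the original variables.}
Since $w,\varpi\in\cW\subset H^1\cap C_0$, we have obtained \eqref{finger} for $y_0=0$. The other values of $y_0$ follow by translation. Fix $\kappa$ and let $\frac12\le t\le2$. The solution has its gradient bounded in $L^4$ and its time derivative bounded in $L^q$, uniformly over unit balls. It is therefore uniformly H\"older continuous. In the unknowns $(S,\Theta)$ the system is in divergence form and is uniformly parabolic: its diffusion matrix is the product $M(\Psi'')^{-1}$ of two positive definite matrices introduced in Section~\ref{s:bdd}. Interior Schauder estimates bound all derivatives at $t=1$. Smoothness and \eqref{typeI} follow by scaling.
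\end{proof}

\subsection{Proof of the theorem for a bounded reservoir}\label{s:bdd}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
A linear change of variables reduces the problem to $\Phi=1$, $K=I$, and preserves the form of \eqref{ic} and \eqref{bc}. The number $\kappa$ is now fixed. If $d=3$, we regard \eqref{finger} as independent of $x_3$. Fix a ball $\mathcal B\Subset\cQ$ centred on $\{x_1=0\}$. For each solution $(\tilde S,\tilde\Theta)$ given by \eqref{finger} we construct a weak solution such that
\begin{equation}\label{close}
\int_{\mathcal B}\big(|S-\tilde S|^2+|\Theta-\tilde\Theta|^2\big)\,d\mathbf x\le Ct^{-1}\exp(-t^{-1/10})\quad\text{for a.e.\ small }t .
\end{equation}
This proves the theorem. Indeed, let $y_0$ range over the interval for which $\{x_1=0,\ x_2=y_0\}$ meets $\mathcal B$. For two different values of $y_0$, the squared $L^2(\mathcal B)$ distance between the solutions \eqref{finger} is at least $ct$ for small $t$, with $c>0$.

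\emph{Step 1. Approximate solutions.}
We use the unknown $u=(u_1,u_2)=\big(p_w,\int_0^{p_g}dr/\varrho(r)\big)$. Then $p_g$ is a convex function of $u_2$, and
\[
\Psi(u)=\max_{0\le S\le1}\Big\{Sp_w+(1-S)p_g-\kappa\int_S^1P_c\Big\}
\]
is convex and $C^1$. Its gradient is $\Psi'(u)=(S,\Theta)$. Here the maximizer $S=\mathcal S(p_g-p_w)$ is such that $\kappa P_c(S)$ is the point of $[0,\kappa P_c(0)]$ nearest to $p_g-p_w$. By (A.1) the energy $\mathcal H(u)=u\cdot\Psi'(u)-\Psi(u)\ge0$ is bounded. The balance laws become
\[
\partial_t\Psi'(u)=\dv(M\nabla u),\qquad M=\operatorname{diag}(M_1,M_2)=\operatorname{diag}(\lambda_w,\lambda_g\varrho^2).
\]
Since $\lambda_g(1)=0$, the matrix $M$ is a continuous function of $\Psi'(u)$. Let $\tilde u$ be the solution \eqref{finger} in these variables. Near the closure of its range, $\Psi$ and $M$ are smooth, and $\Psi''$ and $M$ are positive definite.

Let $M^n=\operatorname{diag}(\max(M_i,1/n))$. By \cite[Theorem 1.7]{AL}, a system $\partial_t\Psi'(u)=\dv(M^n\nabla u)$ with $\Psi$ convex and $C^1$, and with $M^n$ bounded, uniformly positive and continuous in $\Psi'(u)$, has a weak solution in $L^2(H^1)$ for mixed boundary conditions and data of finite energy. Let $u=u^n$ be such a solution on $(1/n,T)$, with $u=0$ on $\Gamma_{\rm inj}$, no flux on $\Gamma_{\rm imp}$, and initial value $u^0=\tilde u(\cdot,1/n)$. For smooth $\psi\ge0$ it satisfies, in time-integrated form,
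\begin{equation}\label{energy}
\frac d{dt}\int\psi\,\mathcal H(u)\le\int\partial_t\psi\,\mathcal H(u)-\int M^n\nabla u:\nabla(\psi u).
\end{equation}
As in \cite[Lemma 1.5]{AL}, this follows by taking backward difference quotients in the inequality $\mathcal H(u)-\mathcal H(u')\le u\cdot(\Psi'(u)-\Psi'(u'))$. In what follows $n$ is large and constants do not depend on $n$. Taking $\psi=1$, we see that $\mathcal G=(M^n\nabla u:\nabla u)^{1/2}$ is bounded in $L^2$ of space-time.

Put $\sP=p_g-\int_0^{p_g-p_w}f(\mathcal S(r))\,dr$. Then \eqref{flux} holds, and $|\nabla\sP|+|\nabla\mathfrak b(S)|\le C\mathcal G$. Moreover $p_g=\sP+G(S)$ where $S<1$, and $p_w=\sP+G(S)-\kappa P_c(S)$ where $S>0$. To control large pressures we introduce
\[
Y=(|\sP|-\Lambda)_++n^{-1/2}(|u|-\Lambda)_+ ,
\]
with $\Lambda$ so large that $|u|\ge1+\sup|\tilde u|$ on $\{Y>0\}$. Then
\begin{equation}\label{Y}
M^nu\cdot u\le C(1+Y^2),\qquad|\nabla Y|\le C\mathcal G,\qquad\iint Y^2\le C .
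\end{equation}

\emph{Step 2. Large pressures occupy a small set.}
The relative energy
\[
\se(u,u')=\mathcal H(u)-\mathcal H(u')-u'\cdot\big(\Psi'(u)-\Psi'(u'))
\]
is nondecreasing as $u$ moves along a ray issuing from $u'$. For $u'$ in the range of $\tilde u$ it is therefore comparable to $\min(1,|u-u'|^2)$. By \eqref{energy},
\[
\int_{\cQ}\se(u(t),u^0)\le-\int_{\cQ}u^0\cdot\big(\Psi'(u(t))-\Psi'(u^0)\big).
\]
The last factor is bounded, and by the equation its norm in $H^{-1}(\cQ)$ is at most $C\sqrt t$. The functions $u^0$ are bounded in $L^\infty\cap W^{1,1}_{\rm loc}(\R^d)$. Mollifying and cutting off at scale $h$, we approximate them within $Ch$ in $L^1(\cQ)$ by functions of norm at most $Ch^{-1/2}$ in $H^1_0(\cQ)$. The choice $h=t^{1/3}$ gives, for $t\le1$,
\begin{equation}\label{small}
|\{Y(\cdot,t)>0\}|\le C\int_{\cQ}\se(u(t),u^0)\le Ct^{1/3}.
\end{equation}

\emph{Step 3. A local relative energy estimate.}
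Fix a small $r>0$ and a smooth map $\tau:\R^2\to\R^2$ that equals the identity within distance $r$ of the range of $\tilde u$, and vanishes beyond distance $2r$. Write $\se=\se(u,\tilde u)$, $\mathsf d=u-\tilde u$, $\hat{\mathsf d}=\tau(u)-\tilde u$ and $\tilde M=M(\tilde u)$. Then $\Psi'(u)-\Psi'(\tilde u)=\Psi''(\tilde u)\hat{\mathsf d}+O(\se)$.

Let $\psi\ge0$ have compact support in $\cQ$. We combine \eqref{energy} with the equation for $u$ tested by $\psi\tilde u$ and the equation for $\tilde u$ tested by $\psi\hat{\mathsf d}$. Using \eqref{typeI}, we obtain
\[
\frac d{dt}\int\psi\se\le\int\Big(\partial_t\psi+\frac Ct\psi\Big)\se-\int\psi\,\mathcal I_1-\int\nabla\psi\cdot\mathcal I_2,
\]
where
\[
\mathcal I_1=\nabla\mathsf d:M^n\nabla u-\nabla\hat{\mathsf d}:\tilde M\nabla\tilde u,\qquad
\mathcal I_2=\mathsf d\cdot M^n\nabla u-\hat{\mathsf d}\cdot\tilde M\nabla\tilde u .
\]
On $\{|\mathsf d|\le r\}$ we have $\hat{\mathsf d}=\mathsf d$ and $M^n=M$, so
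\[
\mathcal I_1\ge c|\nabla\mathsf d|^2-C\se/t,\qquad|\mathcal I_2|\le C\sqrt\se\,\big(|\nabla\mathsf d|+\sqrt{\se/t}\big).
\]
On $\mathcal O=\{|\mathsf d|>r\}$ we have $\se\ge c$ and $|\nabla\tau(u)|\le C\mathcal G$. By \eqref{Y}, on this set
\[
\mathcal I_1\ge\tfrac12\mathcal G^2-C\se/t,\qquad|\mathcal I_2|\le C(1+Y)\mathcal G+C/\sqrt t .
\]
Young's inequality gives
\begin{equation}\label{rel}
\frac d{dt}\int\psi\se+\frac14\int_{\mathcal O}\psi\mathcal G^2\le\int\Big(\partial_t\psi+\frac Ct\psi+C|\nabla\sqrt\psi|^2\Big)\se+C\mathcal Y,\qquad
\mathcal Y=\int|\nabla\sqrt\psi|^2Y^2 .
\end{equation}

Take $\chi_0,\chi_1\in C_c^\infty(\cQ;[0,1])$ with $\chi_0=1$ on $\mathcal B$ and $\chi_1=1$ near $\operatorname{supp}\chi_0$. Set
\[
\psi=t\chi_1^2e^{\vartheta},\qquad\vartheta=\chi_0t^{-1/10}.
\]
Then $|\nabla\sqrt\psi|^2\le Ct^{-1/5}\psi+Ct$. For $t\le1$ the bracket in \eqref{rel} is at most $C+\chi_1^2(C-\vartheta/10)e^\vartheta$, which is bounded above.

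A function $g\in H^1_0(\cQ)$ satisfies $\|g\|_2^2\le C|\{g\ne0\}|^{2/d}\|\nabla g\|_2^2$. We apply this to $g=\sqrt\psi\,Y$. By \eqref{Y}, \eqref{small} and $d\le3$,
\[
\mathcal Y\le Ct^{-1/5}\int\psi Y^2+C\int Y^2\le Ct^{2/9-1/5}\Big(\int_{\mathcal O}\psi\mathcal G^2+\mathcal Y\Big)+C\int Y^2 .
\]
Thus there is $t_0>0$, independent of $n$, such that \eqref{rel} implies $\frac d{dt}\int\psi\se\le C+C\int Y^2$ for $t\le t_0$. Since $\se=0$ at $t=1/n$, we get $\int\psi\se\le C$. This is \eqref{close} for $u^n$ on $(1/n,t_0)$.

\emph{Step 4. Passage to the limit.}
The functions $\sP^n$ and $\mathfrak b(S^n)$ vanish on $\Gamma_{\rm inj}$ and are bounded in $L^2(H^1)$. Both $S^n$ and $\Theta^n=(1-S^n)\varrho(\sP^n+G(S^n))$ are bounded, uniformly continuous functions of this pair. Their time derivatives are bounded in $L^2(H^{-1})$. Mollifying in space and using the Arzel\`a--Ascoli theorem, we see that they are precompact in $L^2_{\rm loc}$ of space-time.

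Along a subsequence, $(S^n,\Theta^n)\to(S,\Theta)$ almost everywhere and $\sP^n\rightharpoonup\sP$. As $\varrho$ is nondecreasing, Minty's argument gives $\Theta=(1-S)\varrho(p_g)$ with $p_g=\sP+G(S)$. It follows that $\varrho(p_g^n)\to\varrho(p_g)$ almost everywhere on $\{S<1\}$. Hence $\varrho(p_g^n)\sqrt{\lambda_g(S^n)}$ converges almost everywhere to $\varrho(p_g)\sqrt{\lambda_g(S)}$. The right-hand sides of \eqref{flux} converge weakly in $L^2$, and $|(M^n-M)\nabla u^n|\le n^{-1/2}\mathcal G$. Finally, $\Psi'(u^0)$ converges in $L^2(\cQ)$ to the values given by \eqref{ic}. The limit, with $p_w=p_g-\kappa P_c(S)$, is therefore a weak solution in the sense of Definition~\ref{d:weak}, and it satisfies \eqref{close}.
\end{proof}

\end{document}
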